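\documentclass[11pt]{amsart}

\usepackage{amssymb,bm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{headtheorem}{Theorem}
\renewcommand{\theheadtheorem}{\Alph{headtheorem}}

\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exmp}[subsection]{Example}
\newtheorem{notn}[subsection]{Notation}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Tc}{\mathcal{T}}
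\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cech}{\check{\mathcal{C}}}
\newcommand{\cd}{\check{d}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bnu}{{\bm{\nu}}}
\newcommand{\bmu}{{\bm{\mu}}}
\newcommand{\bdelta}{{\bm{\delta}}}
\newcommand{\bgamma}{{\bm{\gamma}}}
\newcommand{\bomega}{{\bm{\omega}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sylv}{Sylv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wn}{wn}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Duality modulo subsystems and Sylvester forms]{Duality modulo subsystems and the exact range of multigraded Sylvester forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the saturation of the ideal generated by $n+1$ generic forms on a projective toric variety of dimension $n$. The known duality for this saturation excludes the union of two regions of degrees. We prove that, modulo the inertia forms of proper subsystems, only their intersection has to be excluded, and that no ideal gives a duality in all degrees. We make the duality explicit by a closed formula for Sylvester forms, which needs no smoothness or positivity assumption on the fan. On a product of projective spaces we determine exactly the degrees in which Sylvester forms exist, those in which they are a basis, and those in which elimination matrices have the drop-of-rank property.
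\end{abstract}

\maketitle

\section{Introduction}

Let $F_0,\dots,F_n$ be generic forms on $\PP^n$, let $A$ be their ring of coefficients, and let $I$ be the ideal they generate in $C=A[x_0,\dots,x_n]$. The elements of the saturation $I^{\sat}$ are called inertia forms. They are governed by a duality, due to Jouanolou \cite{J96,J97}: there is a critical degree $\bdelta$ such that
\begin{equation}\label{eq:classical}
(I^{\sat}/I)_\bnu\simeq \Hom_A\big((C/I)_{\bdelta-\bnu},A\big)
\end{equation}
for every $\bnu$. When $\bdelta-\bnu$ is smaller than the degrees of the $F_i$, the basis dual to the monomials consists of Sylvester forms. Appending these forms to a Macaulay matrix gives smaller matrices whose corank still counts the solutions of a zero-dimensional system. This is the \emph{drop-of-rank property}.

Bus\'e, Chardin and Nemati \cite{BCN} carried this theory over to forms of degrees $\bd_i=(d_{i,1},\dots,d_{i,r})$ on $\PP^{n_1}\times\dots\times\PP^{n_r}$, where $n=\sum_j n_j$; see \cite{ACG} for earlier work on multihomogeneous inertia forms. Their Theorem A gives \eqref{eq:classical} for $\bnu\notin\Gamma_0\cup\Gamma_1$, where $\Gamma_0$ and $\Gamma_1$ are the supports of certain cohomology modules (see \eqref{eq:Gamma}). Their Theorem B gives bases of Sylvester forms in degree $\bdelta-\bmu$ when $0\le\mu_j<\min_i d_{i,j}$ for all $j$. They obtain the drop-of-rank property when $\nu_j>\delta_j-\min_i d_{i,j}$ for all $j$. Bus\'e and Checa \cite{BC} extended the duality, outside the analogous region, to projective toric varieties with a smooth maximal cone $\sigma$. They also constructed Sylvester forms in the analogous box, under a condition on the fan called $\sigma$-positivity.

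The purpose of this paper is to enlarge these ranges and to find out where they end. On $\PP^n$, any $n$ of the generic forms generate a saturated ideal. This is no longer so for other gradings, which suggests replacing $I$ by
$$J:=\sum_{i=0}^n\,(F_0,\dots,\widehat{F_i},\dots,F_n)^{\sat},\qquad I\subset J\subset I^{\sat}.$$
In Section \ref{sec:duality} we construct a linear form $\tau:I^{\sat}_\bdelta\to A$ and prove that, with this change, the union $\Gamma_0\cup\Gamma_1$ can be replaced by the intersection (Theorem \ref{thm:duality}).

\begin{headtheorem}\label{A}
Let $F_0,\dots,F_n$ be the generic forms of nef Cartier degrees on a projective toric variety of dimension $n$, and let $\bnu\notin\Gamma_0\cap\Gamma_1$. If $\bnu\in\Gamma_0$, assume that $\bnu$ is $\QQ$-Cartier. Then the pairing $(P,Q)\mapsto\tau(PQ)$ induces an isomorphism
$$(I^{\sat}/J)_\bnu\simeq\Hom_A\big((C/J)_{\bdelta-\bnu},A\big).$$
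\end{headtheorem}

\noindent The $\QQ$-Cartier assumption is automatic for simplicial fans. Outside $\Gamma_0\cup\Gamma_1$ the statement reduces to \eqref{eq:classical}. One would like a duality in all degrees, but none exists: already on $\PP^1\times\PP^1$ there are degrees in $\Gamma_0\cap\Gamma_1$ for which no ideal can play the role of $J$ (Proposition \ref{prop:no}).

In Section \ref{sec:sylvester} we give a closed formula for Sylvester forms, whose coefficients are winding numbers. It applies to the degrees $\bmu$ that we call \emph{admissible} (Theorem \ref{thm:sylv} and Corollary \ref{cor:basis}).

\begin{headtheorem}\label{B}
Let $\bmu$ be admissible. To each monomial $x^a$ of degree $\bmu$, formula \eqref{eq:sylv} attaches an inertia form $\Sylv_a$ of degree $\bdelta-\bmu$, linear in the coefficients of each $F_i$. These forms are dual to the monomials of degree $\bmu$ under $\tau$. They are a basis of $(I^{\sat}/I)_{\bdelta-\bmu}$ if $\bdelta-\bmu\notin\Gamma_1$, and of $(I^{\sat}/J)_{\bdelta-\bmu}$ if $\bdelta-\bmu\notin\Gamma_0$.
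\end{headtheorem}

\noindent An effective degree $\bmu$ is admissible as soon as all the classes $\bd_i-\bmu$ are big. This covers the degrees treated in \cite{BCN,BC}, and it puts no condition on the fan. The degree $\bmu=0$ is admissible for every essential family of polytopes, so we also get an explicit element of toric residue one for every such family. The problem of finding one is posed in \cite{CD,DK,KS}. Khetan and Soprunov \cite{KS} treated it in dimension two, and for polytopes sharing a complete flag of faces.

On a product of projective spaces we obtain exact ranges. For $\lambda\subset\{0,\dots,n\}$ put $\bd_\lambda=\sum_{i\in\lambda}\bd_i$. Let $\Hc$ be the set of $\bmu\in\ZZ^r$ that satisfy the Hall-type condition
\begin{equation}\label{eq:Hall}
\sum_{j\,:\,\mu_j<d_{\lambda,j}} n_j\ \ge\ |\lambda|\qquad\text{for all $\lambda$ with }|\lambda|\le n .
\end{equation}
The following is proved in Sections \ref{sec:exact} and \ref{sec:matrices} (Theorems \ref{thm:generic} and \ref{thm:matrices}).

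\begin{headtheorem}\label{C}
Consider the generic forms of positive degrees on $\PP^{n_1}\times\dots\times\PP^{n_r}$.
\begin{enumerate}
\item Inertia forms dual to the monomials of degree $\bmu\in\NN^r$ exist if and only if $\bmu\in\Hc$. They are then a basis of $(I^{\sat}/J)_{\bdelta-\bmu}$. They are a basis of $(I^{\sat}/I)_{\bdelta-\bmu}$ if and only if, in addition, $\bmu\notin\Gamma_0$.
\item If $\bnu\in\bdelta-\Hc$, then $I^{\sat}_\bnu$ is generated by multiples of the Sylvester forms of subsystems, and their coefficient matrix has the drop-of-rank property. For any other $\bnu$, there is a zero-dimensional system whose solutions do not impose independent conditions on the forms of degree $\bnu$.
\end{enumerate}
\end{headtheorem}

\noindent For equal degrees on $(\PP^1)^r$, the set $\Hc\cap\NN^r$ is $(r+1)^{r-1}$ times larger than the box of \cite{BCN}, and the smallest matrix has $r^r/r!$ times fewer rows. We also find the exact set of degrees in which \eqref{eq:classical} holds for all regular systems (Theorem \ref{thm:universal}).

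Two questions are left open. We do not classify the degrees of $\Gamma_0\cap\Gamma_1$ in which the conclusion of Theorem \ref{A} holds. Nor do we list all the degrees in which \eqref{eq:classical} holds for the generic system alone; Example \ref{ex:sporadic} shows that this set can be larger than that of Theorem \ref{thm:universal}.

As in \cite{BCN,BC}, our main tool is the \v{C}ech--Koszul double complex. The maps that we compute in it are differentials of the Weyman complex \cite{WZ}. They were made explicit in the pure B\'ezout case in \cite{DE}; see \cite{GZ} for a recent computational approach. The idea of expressing toric residues through the degree of a piecewise linear map comes from \cite{So,KS}. A sharp regularity bound for zero-dimensional complete intersections in a product of two projective spaces is given in \cite{CN}.

\section{Preliminaries: the \v{C}ech--Koszul complex}\label{sec:prelim}

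In this section we fix the setting and isolate two elementary operations in the double complex. We refer to \cite{CLS} for toric varieties.

\begin{notn}\label{not}
Let $X$ be a projective toric variety of dimension $n\ge1$ over a field $k$. When $X$ is a product of projective spaces we also allow $k=\ZZ$. Let $M$ be the character lattice, $\Sigma$ the fan, and $u_\rho$ the primitive generator of a ray $\rho\in\Sigma(1)$. The Cox ring $S=k[x_\rho]$ is graded by $\Cl(X)$. For a maximal cone $\sigma$ put $\hat x_\sigma=\prod_{\rho\not\subset\sigma}x_\rho$. Saturations are taken with respect to the ideal $\bb$ generated by the $\hat x_\sigma$. We write $x^{\one}=\prod_\rho x_\rho$ and $\bomega=-\deg x^\one$.

Fix nef Cartier classes $\bd_0,\dots,\bd_n$, and put $\bd_\lambda=\sum_{i\in\lambda}\bd_i$ and $\bdelta=\bomega+\sum_i\bd_i$. Let $\Ac_i$ be the set of exponents of the monomials of degree $\bd_i$. Let $R$ be a nonzero commutative $k$-algebra and $C=R\otimes_kS$. A \emph{system} over $R$ is a sequence $\bff=(f_0,\dots,f_n)$ with $f_i=\sum_{m\in\Ac_i}f_{i,m}x^m\in C$. We put $\bff_\lambda=(f_i)_{i\in\lambda}$ and
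$$I=(\bff),\qquad J=\sum_{|\lambda|=n}(\bff_\lambda)^{\sat}.$$
The \emph{generic system} $F_0,\dots,F_n$ has indeterminate coefficients. Its coefficient ring $R=A$ is the polynomial ring in these indeterminates over any nonzero commutative $k$-algebra.
\end{notn}

A system is \emph{regular} if, for all $\lambda$ and $\sigma$, the Koszul complex of $\bff_\lambda$ over $C_{\hat x_\sigma}$ has no homology in positive degrees. The generic system is regular. Indeed, since $\bd_i$ is nef and Cartier, some monomial of $F_i$ is a unit in $C_{\hat x_\sigma}$, so $F_i$ can replace the coefficient of that monomial as a polynomial variable.

\subsection{Cohomology}
Let $\Cech^\bullet$ be the alternating \v{C}ech complex
$$\Cech^q=\bigoplus_{\sigma_0<\dots<\sigma_q}C_{\hat x_{\sigma_0}\cdots\hat x_{\sigma_q}},$$
with differential $\cd$ and the cup product. Its cohomology in degree $\bgamma$ is $H^q(\bgamma):=H^q(X,\Oc(\bgamma))\otimes_kR$. This is a free $R$-module of finite rank, it vanishes for $q>n$, and $H^0(\bgamma)=C_\bgamma$. The module $H^n(\bomega)$ has rank one, and we fix a trace $H^n(\bomega)\simeq R$ defined over $k$. By Serre duality, the product
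\begin{equation}\label{eq:Serre}
H^q(\bgamma)\times H^{n-q}(\bomega-\bgamma)\longrightarrow R
\end{equation}
is a perfect pairing for $q=n$. It is perfect for all $q$ if $\bgamma$ is $\QQ$-Cartier \cite[\S9.2]{CLS}, because $\Oc(\bgamma)$ is then Cohen--Macaulay in every characteristic \cite{BG}.

Let $K_\bullet$ be the Koszul complex of $\bff$, that is, the exterior algebra over $C$ on elements $e_i$ of degree $\bd_i$, with $\partial e_i=f_i$. We write $H^q(K_p)_\bnu=\bigoplus_{|\lambda|=p}H^q(\bnu-\bd_\lambda)$. Following \cite{BCN}, for $i=0,1$ we put
\begin{equation}\label{eq:Gamma}
\Gamma_i=\{\bnu\ :\ H^q(K_{q+i})_\bnu\ne0\text{ for some }1\le q\le n-1\}.
\end{equation}
By \eqref{eq:Serre}, a $\QQ$-Cartier class $\bnu$ lies in $\Gamma_i$ if and only if $\bdelta-\bnu\in\Gamma_{1-i}$.

\subsection{Staircases}
The tensor product $\Tc=\Cech^\bullet\otimes_CK_\bullet$ is a differential graded algebra, in which $\Cech^q(K_p):=\Cech^q\otimes K_p$ has total degree $q-p$. We write its differential as $D=\cd+\partial$, with signs chosen so that $\cd$ and $\partial$ anticommute.

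A \emph{staircase of length $p$} and degree $\bnu$ is an element
$$z=z_1+\dots+z_p,\qquad z_s\in\Cech^{s-1}(K_s)_\bnu,$$
such that $Dz\in\Cech^0(K_0)$. Equivalently, $\cd z_p=0$ and $\cd z_s+\partial z_{s+1}=0$ for $s<p$. Its \emph{leading class} is $[z_p]\in H^{p-1}(K_p)_\bnu$. Its \emph{boundary} $Dz=\partial z_1$ is a \v{C}ech cocycle, hence an element of $C_\bnu$, and it belongs to $I^{\sat}$. If $z$ involves only the $e_i$ with $i\in\lambda$, we say that $z$ is \emph{supported on $\lambda$}; then $Dz\in(\bff_\lambda)^{\sat}$. The staircases of length one are the elements of $(K_1)_\bnu$, and their boundaries form $I_\bnu$. The next two lemmas hold for any system.

\begin{lem}\label{lem:descent}
\begin{enumerate}
\item A staircase of length $p$ with zero leading class has the same boundary as a staircase of length $p-1$.
\item Suppose given, for each $p\le p_0$, staircases of length $p$ whose leading classes generate $H^{p-1}(K_p)_\bnu$. Then the boundary of any staircase of length $p_0$ and degree $\bnu$ is an $R$-linear combination of their boundaries.
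\end{enumerate}
\end{lem}
\begin{proof}
If $p=1$ and $[z_1]=0$, then $z=0$. If $p>1$ and $z_p=\cd y$, replace $z$ by $z-Dy$. This proves (1). For (2), subtract a combination of the given staircases to cancel the leading class, apply (1), and repeat.
\end{proof}

\begin{lem}\label{lem:lift}
Let $\bnu\notin\Gamma_0$.
\begin{enumerate}
\item If $|\lambda|=p$ with $1\le p\le n$, every class in the summand $H^{p-1}(\bnu-\bd_\lambda)$ of $H^{p-1}(K_p)_\bnu$ is the leading class of a staircase supported on $\lambda$.
\item Every class in the kernel of $\partial:H^n(K_{n+1})_\bnu\to H^n(K_n)_\bnu$ is the leading class of a staircase.
\end{enumerate}
\end{lem}
\begin{proof}
Start with a cocycle $z_p$ representing the class. Once $z_p,\dots,z_{s+1}$ have been found, the element $\partial z_{s+1}\in\Cech^s(K_s)_\bnu$ is a $\cd$-cocycle. One can find $z_s$ exactly when the \emph{obstruction}
\begin{equation}\label{eq:obstruction}
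[\partial z_{s+1}]\in H^s(K_s)_\bnu
\end{equation}
is zero. For $1\le s\le n-1$ this module vanishes. The case $s=n$ occurs only in (2), where the obstruction is zero by assumption. For (1), carry out the construction in the Koszul complex of $\bff_\lambda$.
\end{proof}

\section{Saturation and duality}\label{sec:duality}

Throughout this section $\bff$ is a regular system. We first define the duality map in every degree, and then compute its kernel and its image.

Since $\bff$ is regular, $\Tc$ is quasi-isomorphic to the \v{C}ech complex of $C/I$. An element $P\in I^{\sat}_\bnu$ maps to zero in the latter, so $P=Dz$ for a staircase $z$ of length $n+1$. Moreover $\Tc$ has no cohomology in negative total degree. Two choices of $z$ therefore differ by some $Dy$, whose component in $K_{n+1}$ is a \v{C}ech coboundary. So the leading class of $z$ depends only on $P$, and \eqref{eq:Serre} gives an $R$-linear map
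$$\theta_\bnu:I^{\sat}_\bnu\longrightarrow H^n(K_{n+1})_\bnu=\Hom_R(C_{\bdelta-\bnu},R).$$
It commutes with specialization from one regular system to another. We put $\tau=\theta_\bdelta:I^{\sat}_\bdelta\to R$. For homogeneous $Q\in C$, the staircase $Qz$ has boundary $PQ$, so
$$\theta_\bnu(P)(Q)=\tau(PQ)\qquad\text{for } Q\in C_{\bdelta-\bnu}.$$

The same argument, applied to $\bff_\lambda$ with $|\lambda|=n$, shows that every homogeneous element of $(\bff_\lambda)^{\sat}$ is the boundary of a staircase of length $n$. Hence $\theta_\bnu(J_\bnu)=0$, and in particular $\tau(J_\bdelta)=0$. As $J$ is an ideal, $\theta_\bnu$ induces in every degree a map
\begin{equation}\label{eq:thetabar}
(I^{\sat}/J)_\bnu\longrightarrow\Hom_R\big((C/J)_{\bdelta-\bnu},R\big).
\end{equation}

\begin{thm}\label{thm:duality}
Let $\bff$ be a regular system, and let $\bnu+\bmu=\bdelta$.
\begin{enumerate}
\item If $\bnu\notin\Gamma_1$, then $\ker\theta_\bnu=J_\bnu=I_\bnu$.
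\item If $\bnu\notin\Gamma_0$, then $\ker\theta_\bnu=J_\bnu$, and the image of $\theta_\bnu$ is
$$\Hom_R((C/I)_\bmu,R)=\Hom_R((C/J)_\bmu,R).$$
\item If $\bnu\notin\Gamma_1$ and $\bnu$ is $\QQ$-Cartier, then the image of $\theta_\bnu$ is $\Hom_R((C/J)_\bmu,R)$.
\end{enumerate}
In particular, \eqref{eq:thetabar} is an isomorphism in cases (2) and (3).
\end{thm}
\begin{proof}
Let $P\in\ker\theta_\bnu$. By Lemma \ref{lem:descent}(1), $P$ is the boundary of a staircase of length $n$. If $\bnu\notin\Gamma_1$, then $H^{p-1}(K_p)_\bnu=0$ for $2\le p\le n$. The length can thus be reduced to one, and $P\in I$. This proves (1). If $\bnu\notin\Gamma_0$, Lemma \ref{lem:lift}(1) provides staircases of lengths $p\le n$ whose leading classes generate $H^{p-1}(K_p)_\bnu$ and whose boundaries lie in $J$. So $P\in J$ by Lemma \ref{lem:descent}(2).

Up to signs, $\partial:H^n(K_{n+1})_\bnu\to H^n(K_n)_\bnu$ is the transpose of the map $\bigoplus_iC_{\bmu-\bd_i}\to C_\bmu$ given by the $f_i$. Its kernel is therefore $\Hom_R((C/I)_\bmu,R)$. If $\bnu\notin\Gamma_0$, Lemma \ref{lem:lift}(2) shows that this kernel is contained in the image of $\theta_\bnu$. That image lies in the submodule $\Hom_R((C/J)_\bmu,R)$ by \eqref{eq:thetabar}, which proves (2).

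We turn to (3), where $\bmu\notin\Gamma_0$. Let $\phi$ be a linear form on $C_\bmu$ that vanishes on $J_\bmu$, represented by a cocycle $z_{n+1}$. We show that all the obstructions \eqref{eq:obstruction} to completing $z_{n+1}$ into a staircase vanish. Let $1\le s\le n$, and suppose that $z'=z_{n+1}+\dots+z_{s+1}$ has been constructed. Then $o:=Dz'=\partial z_{s+1}$ lies in $\Cech^s(K_s)_\bnu$.

Let $\eta\in H^{n-s}(K_{n+1-s})_\bmu$. By Lemma \ref{lem:lift}(1) in degree $\bmu$, it is the leading class of a staircase $w$ of length $n+1-s$ whose boundary $Q$ lies in $J_\bmu$. The Leibniz rule gives
$$D(z'w)=o\,w-z'Q.$$
Take components in $K_{n+1}$. On the left we get a \v{C}ech coboundary, because $K_{n+2}=0$. On the right we get $o\,w_{n+1-s}-z_{n+1}Q$. Hence
$$[o]\cdot\eta=\phi(Q)=0\qquad\text{in } H^n(K_{n+1})_\bdelta=R.$$
Up to signs, the product $H^s(K_s)_\bnu\times H^{n-s}(K_{n+1-s})_\bmu\to R$ is the direct sum of the pairings \eqref{eq:Serre} for $\bgamma=\bnu-\bd_\lambda$ with $|\lambda|=s$. It is thus perfect. As $\eta$ was arbitrary, $[o]=0$. So $z_{n+1}$ extends to a staircase $z$, and $\phi=\theta_\bnu(Dz)$.
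\end{proof}

This proves Theorem \ref{A}. For $\bnu\notin\Gamma_0\cup\Gamma_1$, parts (1) and (2) together give \eqref{eq:classical}.

\section{Sylvester forms}\label{sec:sylvester}

We now construct inertia forms dual to monomials. The constructions of \cite{J97,BCN,BC} start from a decomposition of each $f_i$ along $n+1$ monomials, and this is what confines them to small degrees $\bmu$. We build the whole staircase instead, using intersection numbers in $M_\RR$.

\subsection{Admissible degrees}
For $c\in\ZZ^{\Sigma(1)}$ consider the convex cone
$$W(c)=\{w\in M_\RR\ :\ \langle w,u_\rho\rangle\le0\text{ for all $\rho$ such that }c_\rho\le0\}.$$
There are finitely many such cones, and $W(c)\subset W(c')$ if $c\le c'$. A class $\bmu$ with $S_\bmu\ne0$ is \emph{admissible} if
$$\dim W\Big(\sum_{i\in\lambda}m_i-a\Big)\ge|\lambda|$$
whenever $|\lambda|\le n$, $m_i\in\Ac_i$, and $x^a$ is a monomial of degree $\bmu$.

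Call a class \emph{big} if it is represented by a real vector with all coordinates positive. Recall that the polytopes $\Delta_i$ of the classes $\bd_i$ form an \emph{essential} family if $\dim\sum_{i\in\lambda}\Delta_i\ge|\lambda|$ whenever $|\lambda|\le n$.

\begin{prop}\label{prop:admissible}
\begin{enumerate}
\item If $S_\bmu\ne0$ and every $\bd_i-\bmu$ is big, then $\bmu$ is admissible.
\item If the $\Delta_i$ form an essential family, then $0$ is admissible.
\item On a product of projective spaces, $\bmu\in\NN^r$ is admissible if and only if it satisfies \eqref{eq:Hall}.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\lambda\neq\emptyset$, $m=\sum_{i\in\lambda}m_i$ and $c=m-a$.

(1) The class $\bd_\lambda-\bmu$ is big, so there are $w\in M_\RR$ and $p_\rho>0$ with $c_\rho=p_\rho+\langle w,u_\rho\rangle$ for all $\rho$. Then $\langle w,u_\rho\rangle<0$ whenever $c_\rho\le0$, so $W(c)$ has nonempty interior.

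(2) The cone $W(m)$ contains the polytope $\{w:\langle w,u_\rho\rangle\le m_\rho\text{ for all }\rho\}$, which is a translate of $-\sum_{i\in\lambda}\Delta_i$.

(3) Here $W(c)$ is a product of cones $W_j\subset\RR^{n_j}$. The cone $W_j$ is $\{0\}$ if all coordinates of $c$ in the $j$-th block are $\le0$. Otherwise it has dimension $n_j$, because any $n_j$ rays of that block are linearly independent. The first case occurs for some choice of $a$ exactly when $\mu_j\ge d_{\lambda,j}$, and the blocks of $a$ can be chosen independently.
\end{proof}

In the range of \cite{BC}, each $\bd_i-\bmu$ is a positive combination of a basis of $\Cl(X)$ consisting of effective classes. So (1) applies there.

\subsection{The formula}
For each cone $W=W(c)$ and each $1\le s\le\dim W$, choose a vector $w_s(W)\in W$. We require that
\begin{equation}\label{eq:independent}
w_1(W_1),\dots,w_s(W_s)\text{ be linearly independent whenever they are defined.}
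\end{equation}
This is achieved by induction on $s$, since $w_s(W)$ only has to avoid finitely many subspaces of dimension $s-1<\dim W$. These choices depend only on $\Sigma$.

Orient $M_\RR$, and fix a point $\xi$ that lies on no proper subspace spanned by chosen vectors. For a basis $(w_1,\dots,w_n)$ of $M_\RR$, let $\epsilon(w_1,\dots,w_n)$ be the sign of its determinant if $\xi$ lies in the cone it spans, and $0$ otherwise.

Let $\bmu$ be admissible and let $x^a$ be a monomial of degree $\bmu$. Given exponents $m_1,\dots,m_s$ of monomials of $s\le n$ distinct forms, define the list
$$G_a(m_1,\dots,m_s)=(w_1,\dots,w_s),\qquad w_t=w_t\big(W(m_1+\dots+m_t-a)\big).$$
Admissibility is what makes these vectors defined. They all lie in $W(m_1+\dots+m_s-a)$. For $m_i\in\Ac_i$ put
$$\wn_a(m_0,\dots,m_n)=\sum_{\pi}\sgn(\pi)\,\epsilon\big(G_a(m_{\pi(0)},\dots,m_{\pi(n-1)})\big),$$
where $\pi$ runs over the permutations of $\{0,\dots,n\}$. The signed sum of these cones has zero boundary, since its facets cancel in pairs under adjacent transpositions. So $\wn_a$ is a winding number around the origin, and it does not depend on $\xi$.

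\begin{defn}
The \emph{Sylvester form} attached to $x^a$ is
\begin{equation}\label{eq:sylv}
\Sylv_a=\sum_{m_0\in\Ac_0,\dots,m_n\in\Ac_n}\wn_a(m_0,\dots,m_n)\,f_{0,m_0}\cdots f_{n,m_n}\;x^{m_0+\dots+m_n-a-\one}.
\end{equation}
\end{defn}

A priori this is a Laurent polynomial of degree $\bdelta-\bmu$.

\begin{thm}\label{thm:sylv}
The trace can be normalized so that the following holds for every system $\bff$, every admissible $\bmu$ and every monomial $x^a$ of degree $\bmu$. The form $\Sylv_a$ is a polynomial. It is the boundary of a staircase of length $n+1$ whose leading class is the linear form on $C_\bmu$ that sends $x^a$ to $1$ and the other monomials to $0$.
\end{thm}
\begin{proof}
We first attach integer cochains to cones. Since $X$ is projective, $\Sigma$ is the outer normal fan of a polytope
$$\Pi=\{w\in M_\RR:\langle w,u_\rho\rangle\le b_\rho\text{ for all }\rho\},\qquad b_\rho>0.$$
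Its vertex $v_\sigma$ lies on the facet indexed by $\rho$ if and only if $\rho\subset\sigma$. After a small generic translation of $\Pi$, the linear span of any chosen vectors and the affine span of any vertices are either disjoint or transversal.

Let $G=(w_1,\dots,w_s)$ be a list of linearly independent chosen vectors, and put $q=n-s$. Define
$$\chi_G(\sigma_0,\dots,\sigma_q)=\sgn\det(w_1,\dots,w_s,v_{\sigma_1}-v_{\sigma_0},\dots,v_{\sigma_q}-v_{\sigma_0})$$
if the cone on $G$ meets the convex hull of $v_{\sigma_0},\dots,v_{\sigma_q}$, and $\chi_G(\sigma_0,\dots,\sigma_q)=0$ otherwise. This is the intersection number of an oriented cone with an oriented simplex. Given $q+2$ vertices, consider the set of $(t,\beta)\in\RR_{\ge0}^s\times\RR_{\ge0}^{q+2}$ with $\sum\beta_j=1$ and $\sum t_iw_i=\sum\beta_jv_{\sigma_j}$. By transversality and the independence of the $w_i$, it is either empty or a compact segment whose two ends each have exactly one zero coordinate. Counting these ends with signs gives the usual boundary formula
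\begin{equation}\label{eq:stokes}
\cd\chi_G=\pm\sum_{t=1}^s(-1)^t\chi_{G\setminus w_t},
\end{equation}
where the sign depends only on $n$ and $s$.

We now define the staircase. Let $\iota_i$ be the contraction of the exterior algebra against the dual of $e_i$, and let $e=e_0\wedge\dots\wedge e_n$. For $0\le s\le n$ put
$$y_s=\sum f_{i_1,m_1}\cdots f_{i_s,m_s}\;x^{m_1+\dots+m_s-a-\one}\;\chi_{G_a(m_1,\dots,m_s)}\otimes\iota_{i_s}\cdots\iota_{i_1}(e).$$
The sum is over all sequences of distinct indices $i_1,\dots,i_s$ and all $m_t\in\Ac_{i_t}$.

We claim that $y_s\in\Cech^{n-s}(K_{n+1-s})$. We must check that a term vanishes on $(\sigma_0,\dots,\sigma_{n-s})$ if its monomial has a negative exponent at a ray $\rho$ common to all the $\sigma_j$. In that case $(m_1+\dots+m_s-a)_\rho\le0$, so the cone on $G_a(m_1,\dots,m_s)$ lies in the half-space $\langle\,\cdot\,,u_\rho\rangle\le0$. The vertices $v_{\sigma_j}$ lie in the hyperplane $\langle\,\cdot\,,u_\rho\rangle=b_\rho>0$. Hence the intersection number is zero, as claimed.

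Next we compute $\cd y_s$ by \eqref{eq:stokes}. For $t<s$, exchanging $(i_t,m_t)$ and $(i_{t+1},m_{t+1})$ changes only the $t$-th vector of $G_a(m_1,\dots,m_s)$, and it reverses the sign of $\iota_{i_s}\cdots\iota_{i_1}(e)$. So the terms with $t<s$ cancel. For $t=s$ the remaining list is $G_a(m_1,\dots,m_{s-1})$, and summing over $(i_s,m_s)$ produces the operator $\sum_if_i\iota_i$. Therefore
$$\cd y_0=0,\qquad \cd y_s=\pm\partial y_{s-1}\quad(1\le s\le n).$$
Taking $\xi=v_\sigma$ in the definition of $\wn_a$ shows that the component of $\partial y_n$ at $\sigma$ is $\pm\Sylv_a$. Thus, for signs depending only on $n$ and $s$, the elements $z_{n+1-s}=\pm y_s$ form a staircase with boundary $\Sylv_a$. In particular, $\Sylv_a$ is a polynomial.

It remains to identify the leading class, which is $\pm[x^{-a-\one}\chi_\emptyset]$. The \v{C}ech complex over $k$ is graded by the exponents of Laurent monomials. Its part of exponent $-\one$ consists of the cochains that vanish on every tuple of vertices lying in a common facet of $\Pi$. Triangulate $\Pi$ without adding vertices. Evaluation on the fundamental chain of this triangulation kills the coboundaries of exponent $-\one$. It takes the value $\pm1$ on $\chi_\emptyset$, since $0$ lies in exactly one simplex. So $[x^{-\one}\chi_\emptyset]$ generates the rank one module $H^n(\bomega)$, which is consequently concentrated in exponent $-\one$. For a monomial $x^b$ of degree $\bmu$, the class $[x^{b-a-\one}\chi_\emptyset]$ is thus zero if $b\ne a$, and it is this fixed generator if $b=a$. We normalize the trace accordingly.
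\end{proof}

\begin{cor}\label{cor:basis}
Let $\bff$ be regular and $\bmu$ admissible. Then $J_\bmu=0$, and for monomials $x^a,x^b$ of degree $\bmu$,
$$\tau(x^b\Sylv_a)=\begin{cases}1&\text{if }a=b,\\0&\text{otherwise.}\end{cases}$$
The forms $\Sylv_a$ are a basis of $(I^{\sat}/I)_{\bdelta-\bmu}$ if $\bdelta-\bmu\notin\Gamma_1$, and a basis of $(I^{\sat}/J)_{\bdelta-\bmu}$ if $\bdelta-\bmu\notin\Gamma_0$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:sylv}, $\theta_{\bdelta-\bmu}$ sends the $\Sylv_a$ to the basis of $\Hom_R(C_\bmu,R)$ dual to the monomials. Its image vanishes on $J_\bmu$, so $J_\bmu=0$. Its kernel is given by Theorem \ref{thm:duality}.
\end{proof}

In the box of \cite[Theorem B]{BCN}, the determinants constructed there are also dual to the monomials. They therefore agree with our forms modulo $I$, up to a common unit.

\begin{cor}\label{cor:essential}
If the $\Delta_i$ form an essential family and $\bff$ is regular, then $\tau(\Sylv_0)=1$ and $(I^{\sat}/J)_\bdelta$ is free of rank one with basis $\Sylv_0$.
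\end{cor}
\begin{proof}
By Proposition \ref{prop:admissible}(2), it suffices to see that $\bdelta\notin\Gamma_0$. Let $|\lambda|=q\ge1$ and let $\lambda'$ be its complement. By Batyrev--Borisov vanishing \cite[\S9.2]{CLS}, the module $H^q(\bdelta-\bd_\lambda)=H^q(\bomega+\bd_{\lambda'})$ is zero unless $\dim\sum_{i\in\lambda'}\Delta_i=n-q$. But this dimension is at least $|\lambda'|=n+1-q$.
\end{proof}

\begin{rem}
The definition of $\tau$ uses only the acyclicity of the full Koszul complex, so it applies to any system over $\mathbb{C}$ without common zeros. For such a system, $\tau$ is the toric residue of \cite{CCD}, up to the normalization of the trace; see \cite[\S3]{KS}. Thus $\Sylv_0$ is an explicit element of residue one for every essential family. Unlike the elements of \cite{KS}, it is not given as a single determinant. Note also that $(C/I)_\bdelta$ can have dimension greater than one for essential families \cite{CD}. Corollary \ref{cor:essential} shows that, for regular systems, the excess is exactly $(J/I)_\bdelta$.
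\end{rem}

\section{Exact ranges in the multiprojective case}\label{sec:exact}

From now on $X=\PP^{n_1}\times\dots\times\PP^{n_r}$, with blocks of variables $\bx_1,\dots,\bx_r$, and $d_{i,j}\ge1$ for all $i,j$. For $\alpha\subset\{1,\dots,r\}$ put $X_\alpha=\prod_{j\in\alpha}\PP^{n_j}$ and $n(\alpha)=\sum_{j\in\alpha}n_j$. We write $\alpha^c$ for the complement of $\alpha$, and $\bnu_\alpha=(\nu_j)_{j\in\alpha}$. By the K\"unneth formula, $H^q(\bnu-\bd_\lambda)\ne0$ if and only if there is an $\alpha$ with $n(\alpha)=q$ and
\begin{equation}\label{eq:kunneth}
\nu_j\le d_{\lambda,j}-n_j-1\quad(j\in\alpha),\qquad\nu_j\ge d_{\lambda,j}\quad(j\notin\alpha).
\end{equation}
So $\bnu\in\Gamma_i$ if and only if \eqref{eq:kunneth} holds for some proper nonempty $\alpha$ and some $\lambda$ with $|\lambda|=n(\alpha)+i$.

\begin{lem}\label{lem:Hall}
Let $\bnu+\bmu=\bdelta$. The following are equivalent.
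\begin{enumerate}
\item $\bmu\in\Hc$.
\item Whenever $\alpha$ is proper and $|\lambda|=n(\alpha)+1$, there is $j\notin\alpha$ with $\mu_j<d_{\lambda,j}$.
\item Whenever $\alpha$ is nonempty and $|\lambda|=n(\alpha)$, there is $j\in\alpha$ with $\nu_j\ge d_{\lambda,j}-n_j$.
\end{enumerate}
They imply that $\bnu\in\NN^r$ and that $H^p(K_p)_\bnu=0$ for all $p\ge1$. In particular $\bnu\notin\Gamma_0$.
\end{lem}
\begin{proof}
If (2) fails for $(\alpha,\lambda)$, then \eqref{eq:Hall} fails for $\lambda$. Conversely, if \eqref{eq:Hall} fails for $\lambda$, take $\alpha=\{j:\mu_j<d_{\lambda,j}\}$ and shrink $\lambda$ to $n(\alpha)+1$ elements; then (2) fails. One passes between (2) and (3) by replacing $\alpha$ and $\lambda$ with their complements. Finally, (3) with $\alpha=\{j\}$ gives $\nu_j\ge0$, and (3) rules out \eqref{eq:kunneth} when $|\lambda|=n(\alpha)\ge1$.
\end{proof}

\subsection{Split systems}
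A single system witnesses all the exact ranges. Let $\KK$ be an algebraically closed field over $k$. A system over $\KK$ is \emph{split} if each $f_i$ is a product of linear forms and, for each $j$, any $n_j+1$ of the factors in $\bx_j$ (taken from all the $f_i$) are linearly independent. Any $s$ of the $f_i$ then cut out a subset of $X$ that has codimension $s$ for $s\le n$ and is empty for $s=n+1$. So a split system is regular and $I^{\sat}=C$.

Given $\alpha$, we write $f_i=g_ih_i$, where $g_i$ collects the factors in the blocks $j\in\alpha$. Any $n(\alpha)+1$ of the $g_i$ form a split system on $X_\alpha$. Any $n(\alpha^c)$ of the $h_i$ have a common zero in $X_{\alpha^c}$, and no other $h_i$ vanishes at that point.

\begin{lem}\label{lem:split}
Let $\bff$ be a split system and $\bmu\in\NN^r$.
\begin{enumerate}
\item If $\bmu\in\bdelta-\NN^r$, then $J_\bmu\ne C_\bmu$.
\item If $\bmu\notin\Hc$, then $J_\bmu\ne0$.
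\item If $\bmu\in\Gamma_1$, then $J_\bmu\ne I_\bmu$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\tau(\Sylv_0)=1$ and $\tau(J_\bdelta)=0$, while $C_\bdelta=C_\bmu C_{\bdelta-\bmu}$.

(2) By Lemma \ref{lem:Hall}, there are a proper $\alpha$ and a $\lambda$ with $|\lambda|=n(\alpha)+1\le n$ such that $\mu_j\ge d_{\lambda,j}$ for all $j\notin\alpha$. Put $h=\prod_{i\in\lambda}h_i$. Then $hg_i\in(\bff_\lambda)$ for $i\in\lambda$, and these $g_i$ have no common zero. Hence $h\in(\bff_\lambda)^{\sat}\subset J$. Some nonzero multiple of $h$ has degree $\bmu$.

(3) We can now choose $\alpha$ and $\lambda$ as in (2), with $\alpha\ne\emptyset$ and with $\bmu_\alpha$ at most the critical degree of $\bg_\lambda$ on $X_\alpha$. By (1) applied to $\bg_\lambda$, there is a form $P\notin(\bg_\lambda)$ of degree $\bmu_\alpha$ on $X_\alpha$. There are $n(\alpha^c)$ indices outside $\lambda$, so the corresponding $h_i$ have a common zero $y\in X_{\alpha^c}$, and $h(y)\ne0$. Choose a form $Q$ on $X_{\alpha^c}$ such that $Q(y)\ne0$ and $PhQ$ has degree $\bmu$. Then $PhQ\in J_\bmu$. Evaluation at $y$ maps $I$ into $(\bg_\lambda)$, and it maps $PhQ$ to a nonzero scalar multiple of $P$. So $PhQ\notin I$.
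\end{proof}

We can now say exactly when the duality holds with $I$ in place of $J$.

\begin{thm}\label{thm:universal}
Let $\bnu\in\ZZ^r$, and consider the map
$$(I^{\sat}/I)_\bnu\longrightarrow\Hom_R\big((C/I)_{\bdelta-\bnu},R\big)$$
induced by $\theta_\bnu$. It is injective for all regular systems if and only if $\bnu\notin\Gamma_1\cap\NN^r$. It is surjective for all regular systems if and only if $\bdelta-\bnu\notin\Gamma_1\cap\NN^r$.
\end{thm}
\begin{proof}
The source is zero if $\bnu\notin\NN^r$, and the target is zero if $\bdelta-\bnu\notin\NN^r$. In the other cases, sufficiency is given by Theorem \ref{thm:duality}(1) and (2). For necessity take a split system. The kernel contains $(J/I)_\bnu$, the image vanishes on $(J/I)_{\bdelta-\bnu}$, and Lemma \ref{lem:split}(3) applies.
\end{proof}

The next statements concern the generic system alone.

\begin{thm}\label{thm:generic}
Consider the generic system.
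\begin{enumerate}
\item Let $\bnu\in\NN^r\setminus\Gamma_0$. Then $J_\bnu=I_\bnu$ if and only if $\bnu\notin\Gamma_1$.
\item Let $\bmu\in\NN^r$. Then $\theta_{\bdelta-\bmu}$ maps onto $\Hom_A(C_\bmu,A)$ if and only if $\bmu\in\Hc$. In that case the forms $\Sylv_a$ are a basis of $(I^{\sat}/J)_{\bdelta-\bmu}$. They are a basis of $(I^{\sat}/I)_{\bdelta-\bmu}$ if and only if $\bmu\notin\Gamma_0$.
\item Let $\bnu\in\NN^r$. Then $I^{\sat}_\bnu=I_\bnu$ if and only if $\bnu\notin(\bdelta-\NN^r)\cup\Gamma_1$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose a map $A\to\KK$ that specializes the generic system to a split system $\bff$. We write $I(\bff)$ and $J(\bff)$ for the ideals attached to $\bff$.

(1) Sufficiency is Theorem \ref{thm:duality}(1). Conversely, assume $J_\bnu=I_\bnu$. By Lemma \ref{lem:lift}(1), there are staircases over $A$, with boundaries in $J_\bnu$, whose leading classes generate the modules $H^{p-1}(K_p)_\bnu$ for $p\le n$. By Lemma \ref{lem:descent}(2), the specializations of these boundaries span $J(\bff)_\bnu$. So $J(\bff)_\bnu=I(\bff)_\bnu$, and $\bnu\notin\Gamma_1$ by Lemma \ref{lem:split}(3).

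(2) If $\theta_{\bdelta-\bmu}$ is onto $\Hom_A(C_\bmu,A)$, the same holds after specialization to $\bff$. Then $J(\bff)_\bmu=0$, and $\bmu\in\Hc$ by Lemma \ref{lem:split}(2). Conversely, let $\bmu\in\Hc$. Then $\bmu$ is admissible, and $\bdelta-\bmu\in\NN^r\setminus\Gamma_0$ by Lemma \ref{lem:Hall}. Corollary \ref{cor:basis} gives the surjectivity and the basis modulo $J$. The last assertion follows from (1), since $\bdelta-\bmu\in\Gamma_1$ if and only if $\bmu\in\Gamma_0$.

(3) If $\bnu\notin(\bdelta-\NN^r)\cup\Gamma_1$, then $\theta_\bnu$ has zero target and kernel $I_\bnu$. Conversely, assume $I^{\sat}_\bnu=I_\bnu$. The resultant belongs to $I^{\sat}\cap A$ and does not vanish at $\bff$, so $I(\bff)_\bnu$ contains all the forms of degree $\bnu$. By Lemma \ref{lem:split}(1) and (3), $\bnu$ lies neither in $\bdelta-\NN^r$ nor in $\Gamma_1$.
\end{proof}

For instance, if all the $\bd_i$ are equal to $(d_1,d_2)$ on $\PP^{n_1}\times\PP^{n_2}$, we get a basis of $(I^{\sat}/I)_{\bdelta-\bmu}$ whenever $0\le\mu_1<d_1$ and $0\le\mu_2<n_1d_2$. The range of \cite{BCN} requires $\mu_2<d_2$.

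\subsection{There is no duality in all degrees}
We now show that $\Gamma_0\cap\Gamma_1$ cannot be removed from Theorem \ref{A}, whatever ideal is used.

\begin{prop}\label{prop:no}
Consider the generic system of three forms of bidegree $(t,t)$ on $\PP^1\times\PP^1$ over a field, with $t\ge2$. Let $\bnu=(t-2,2t)$ and $\bmu=\bdelta-\bnu=(2t,t-2)$. There is no homogeneous ideal $J'\subset C$ such that the image of $\theta_\bnu$ is $\Hom_A((C/J')_\bmu,A)$.
\end{prop}
\begin{proof}
The modules $H^1(-t-2,0)$ and $H^1(-2,t)$ both have rank $t+1$. In monomial bases, multiplication by $F_i$ from the first to the second is the square matrix $\Phi_i$ of coefficients of $F_i$. Hence, up to signs and ordering, $\partial:H^1(K_2)_\bnu\to H^1(K_1)_\bnu$ is Strassen's matrix \cite{St}
$$\begin{pmatrix}0&\Phi_2&-\Phi_1\\-\Phi_2&0&\Phi_0\\\Phi_1&-\Phi_0&0\end{pmatrix}.$$
When $\Phi_0$ is the identity, its determinant is $\pm\det(\Phi_1\Phi_2-\Phi_2\Phi_1)$. This is nonzero if $\Phi_1$ is diagonal with distinct entries (in an extension field) and $\Phi_2$ is a cyclic permutation matrix. So the map $\partial$ is injective over $A$.

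An element $P\in\ker\theta_\bnu$ is the boundary of a staircase $z_1+z_2$, and $\partial[z_2]=0$. Thus $[z_2]=0$, and $P\in I_\bnu=0$. So $\theta_\bnu$ is injective. Since $I^{\sat}$ contains the resultant, the image of $\theta_\bnu$ has rank $\dim S_\bnu=\dim S_\bmu$. If $J'$ existed, this would force $J'_\bmu=0$, and $\theta_\bnu$ would be onto $\Hom_A(C_\bmu,A)$. But \eqref{eq:Hall} fails for $|\lambda|=2$, which contradicts Theorem \ref{thm:generic}(2).
\end{proof}

For $t=2$ there are $25$ degrees $0\le\bnu\le\bdelta=(4,4)$. Of these, $15$ lie outside $\Gamma_0\cup\Gamma_1$, and Theorem \ref{A} covers $23$. The remaining two are $(0,4)$ and $(4,0)$, where by Proposition \ref{prop:no} no duality of this kind is possible.

\begin{exmp}\label{ex:sporadic}
The generic system can satisfy \eqref{eq:classical} in a degree where a split system does not. Take four forms of bidegree $(3,39)$ on $\PP^2\times\PP^1$, and $\bnu=(0,78)$. Then $\bnu\in\Gamma_0\setminus\Gamma_1$ and $\bdelta-\bnu=(9,76)\in\NN^2$. Let $\phi\in\Hom_A((C/I)_{\bdelta-\bnu},A)$. Since $H^1(K_1)_\bnu=0$, the only obstruction \eqref{eq:obstruction} to lifting $\phi$ lies in the kernel of $\partial:H^2(K_2)_\bnu\to H^2(K_1)_\bnu$. Here $F_i$ acts through its $40\times10$ matrix of coefficients. These four matrices together form a generic square matrix, so $\partial$ is injective. Thus $\phi$ lifts, and \eqref{eq:classical} holds by Theorem \ref{thm:duality}(1).
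\end{exmp}

\section{Application to elimination matrices}\label{sec:matrices}

We keep the setting of Section \ref{sec:exact}. For $\bnu\in\bdelta-\Hc$ we write down generators of $I^{\sat}_\bnu$, including in the degrees where $J_\bnu\ne I_\bnu$.

\subsection{Sylvester forms of subsystems}
Fix $\bnu\in\bdelta-\Hc$. Let $\alpha\ne\emptyset$ and $|\lambda|=n(\alpha)+1$. View $\bff_\lambda$ as a system on $X_\alpha$ with coefficients in $R[\bx_j:j\notin\alpha]$. Condition (3) of Lemma \ref{lem:Hall} passes from $\bnu$ to $\bnu_\alpha$. So the degree
$$\bmu'=(d_{\lambda,j}-n_j-1-\nu_j)_{j\in\alpha}$$
is admissible for this system as soon as $\bmu'\ge0$. For each monomial $x^a$ of degree $\bmu'$, formula \eqref{eq:sylv} then gives a form $\Sylv^{\alpha,\lambda}_a$. It has degree $\nu_j$ in $\bx_j$ for $j\in\alpha$, and degree $d_{\lambda,j}$ in $\bx_j$ for $j\notin\alpha$. For $\alpha=\emptyset$ and $\lambda=\{i\}$ we take the single form $f_i$.

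Let $\HH_\bnu(\bff)$ be the matrix whose columns are the coefficient vectors of all the products
$$x^b\,\Sylv^{\alpha,\lambda}_a\in C_\bnu,\qquad x^b\text{ a monomial in the blocks }j\notin\alpha.$$
The columns with $\alpha=\emptyset$ form the Macaulay matrix. The hybrid matrices of \cite{BCN} use, in addition, only $\alpha=\{1,\dots,r\}$.

\begin{thm}\label{thm:matrices}
Let $\bnu\in\ZZ^r$.
\begin{enumerate}
\item If $\bnu\in\bdelta-\Hc$ and $\bff$ is regular, the columns of $\HH_\bnu(\bff)$ generate $I^{\sat}_\bnu$.
\item Let $\bnu\in\bdelta-\Hc$, and let $\bff$ be any system over a field that defines a finite subscheme $Z\subset X$. Then restriction to $Z$ identifies the cokernel of $\HH_\bnu(\bff)$ with $H^0(Z,\Oc_Z(\bnu))$. In particular, the corank of $\HH_\bnu(\bff)$ is the degree of $Z$.
\item If $\bnu\notin\bdelta-\Hc$, there is a system over $\KK$ that defines a finite subscheme $Z$ for which $C_\bnu\to H^0(Z,\Oc_Z(\bnu))$ is not surjective.
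\end{enumerate}
\end{thm}
\begin{proof}
Let $\bnu\in\bdelta-\Hc$, and let $\bff$ be any system. Theorem \ref{thm:sylv} gives a staircase on $X_\alpha$ with boundary $\Sylv_a^{\alpha,\lambda}$. The projection $X\to X_\alpha$ sends maximal cones to maximal cones, so this staircase pulls back to a staircase on $X$ supported on $\lambda$. Multiply it by $x^b$. Up to a unit, the leading class of the product is the tensor product of $x^b$ with the dual of $x^a$, in the K\"unneth decomposition of $H^{n(\alpha)}(\bnu-\bd_\lambda)$. As $\alpha,\lambda,a,b$ vary, these classes run through bases of all the modules $H^{p-1}(K_p)_\bnu$. By Lemma \ref{lem:descent}(2), the columns of $\HH_\bnu(\bff)$ generate the module of all boundaries of staircases of degree $\bnu$. When $\bff$ is regular this module is $I^{\sat}_\bnu$, which proves (1).

(2) The homology sheaves of the Koszul complex are supported on the finite scheme $Z$, so they have no higher cohomology. Hence $H^0(\Tc_\bnu)=H^0(Z,\Oc_Z(\bnu))$. The kernel of $C_\bnu\to H^0(\Tc_\bnu)$ consists of the boundaries of staircases, so it is the column space of $\HH_\bnu(\bff)$. To see that this map is onto, let $c_0+\dots+c_p$ be a cycle with $c_s\in\Cech^s(K_s)_\bnu$. Then $c_p$ is a $\cd$-cocycle. If $p\ge1$, Lemma \ref{lem:Hall} gives $c_p=\cd y$, and subtracting $Dy$ lowers $p$. We end with a cocycle of $\Cech^0(K_0)_\bnu$, that is, with an element of $C_\bnu$.

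(3) By Lemma \ref{lem:Hall}, there are $\alpha\ne\emptyset$ and $\lambda$ with $|\lambda|=n(\alpha)$ such that
$$\bnu_\alpha\le\bgamma:=(d_{\lambda,j}-n_j-1)_{j\in\alpha}.$$
Take a split system $f_i=g_ih_i$, choose $l\notin\lambda$, and replace $f_l$ by $0$. The resulting scheme $Z$ is finite. It contains $Y\times\{y\}$, where $Y\subset X_\alpha$ is defined by $\bg_\lambda$ and $y$ is a common zero of the $h_i$ with $i\notin\lambda\cup\{l\}$.

Suppose that $C_\bnu\to H^0(Z,\Oc_Z(\bnu))$ is onto. Then the forms of degree $\bnu_\alpha$ on $X_\alpha$ restrict onto $H^0(Y,\Oc_Y(\bnu_\alpha))$. Multiplying by a form without zeros on $Y$, we get the same in degree $\bgamma$. Now consider the split system $\bg_{\lambda\cup\{l\}}$ on $X_\alpha$, and let $P$ be any form of its critical degree $\bgamma+\deg g_l$. Since $g_l$ has no zero on $Y$, there is a form $Q$ of degree $\bgamma$ with $P-g_lQ\in(\bg_\lambda)^{\sat}$. So the ideal $J$ of this system contains every form of critical degree. This contradicts Lemma \ref{lem:split}(1).
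\end{proof}

We close with two examples. In both, the degrees $\bd_i$ are equal and the matrix is square. That the resultant has determinantal formulas in these two cases is known from \cite{WZ,DE}. Theorem \ref{thm:matrices} gives the entries and the drop-of-rank property, for these as for all other degrees of $\bdelta-\Hc$.

\begin{exmp}
Take five forms of bidegree $(3,3)$ on $\PP^2\times\PP^2$, so that $\bdelta=(12,12)$. The smallest matrix in \cite[Section 5]{BCN} has $\bnu=(10,10)$, with $4356$ rows and $6516$ columns. By Lemma \ref{lem:Hall}(3), the set $\bdelta-\Hc$ is the union of $(10,4)+\NN^2$ and $(4,10)+\NN^2$. The matrix $\HH_{(10,4)}$ has $66\cdot15=990$ rows. It has $540$ columns with $\alpha=\emptyset$, $180$ with $\alpha=\{2\}$, and $270$ with $\alpha=\{1,2\}$, so it is a $990\times990$ matrix.
\end{exmp}

\begin{exmp}
Take $r+1$ forms of degree $(d_1,\dots,d_r)$ on $(\PP^1)^r$. For $\bmu\in\NN^r$, condition \eqref{eq:Hall} says that the integers $\lfloor\mu_j/d_j\rfloor+1$ form a parking function. So $\Hc\cap\NN^r$ has $(r+1)^{r-1}d_1\cdots d_r$ elements, against $d_1\cdots d_r$ for the box of \cite{BCN}. The degree
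$$\bnu=\big(rd_1-1,\ (r-1)d_2-1,\ \dots,\ d_r-1\big)$$
lies in $\bdelta-\Hc$, and $\HH_\bnu$ has $r!\,d_1\cdots d_r$ rows, against $r^rd_1\cdots d_r$ for the smallest matrix of \cite{BCN}. No matrix with the drop-of-rank property can have fewer rows, because $r$ general forms already have $r!\,d_1\cdots d_r$ common zeros.
\end{exmp}

\end{document}
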